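\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Extract}{\textnormal{\textsc{Extract}}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}

\title{Maximum Cardinality Matching in $\tilde O(n^2)$ Time Without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Li, Li, and Zhang showed that a maximum matching of a general graph can be found in $n^{2+o(1)}$ time. We give a short, elementary proof of their theorem and improve the bound to $O(n^2\log^6 n)$. The algorithm is Edmonds' blossom search with a random rule for choosing the next edge, implemented with balanced search trees.
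\end{abstract}

\textbf{Attribution:} The plan of the algorithm is due to Li, Li, and Zhang~\cite{LLZ26}, who build on Li~\cite{Li26}. We take four ideas from them: feeding a search with edges sampled from a cut in a vertex-split graph, reweighting only the sampled edge, following a fixed optimum with a super-martingale, and ignoring large blossoms. Our cut sampler uses smaller-side sampling as in Henzinger and King~\cite{HK99} and the logarithmic method of Bentley and Saxe~\cite{BS80}.

\section{Introduction}

Until 2026, the benchmarks for maximum matching in general graphs were the $O(m\sqrt n)$ algorithm of Micali and Vazirani~\cite{MV80} and the $O(n^\omega)$ algorithm of Mucha and Sankowski~\cite{MS04}. Two concurrent works then improved on both. OpenAI~\cite{Ope26} obtained $(n+m)^{1+o(1)}$ time, using almost-linear-time flow algorithms and a dynamic data structure for minimum-ratio cycles. Li, Li, and Zhang~\cite{LLZ26} obtained $n^{2+o(1)}$ time by a much shorter argument, which rests on skew-symmetric flows~\cite{GK96,GK04} and dynamic expander decompositions~\cite{GRST21}. We prove their theorem without either tool, and the overhead becomes polylogarithmic.

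\begin{theorem}\label{thm:main}
There is a randomized algorithm that, on any simple undirected graph with $n$ vertices, runs in $O(n^2\log^6 n)$ time and outputs a maximum matching with high probability.
\end{theorem}

The only outside result in the proof is the classical blossom algorithm for finding one augmenting path. The extension to flows in~\cite{LLZ26} also follows from our data structure, as we show in Appendix~\ref{app:flow}.

\begin{theorem}\label{thm:flow}
The same bounds hold for maximum integral symmetric flow in an $n$-vertex skew-symmetric graph with unit capacities and $O(1)$ arcs between any two vertices.
\end{theorem}

\subsection{Technical Overview}

A search for an augmenting path repeatedly needs an arc that leaves the explored set $S$. As long as the current solution is far enough from a fixed optimum, more arcs of that optimum leave $S$ than enter it. The algorithm of~\cite{LLZ26} exploits this without knowing the optimum. We simplify each of the three parts of its analysis.

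\emph{The cut.} In place of skew-symmetric barriers, five-valued charges, and two successive auxiliary graphs, we use one cut in the bipartite double cover. The inequality we need is the usual Tutte--Berge count.

\emph{The weights.} As in~\cite{LLZ26}, each arc has a variable $x_e$, and we draw an arc of the cut with probability proportional to $1/x_e$. Our rule is double or nothing. An arc that enters $S$ has its variable doubled, and an arc that leaves $S$ is removed and handed to the search. An arc whose variable gets too large is never drawn again. The sum of the variables over the optimum then has negative drift, and this one fact replaces the energy function and both super-martingales of~\cite{LLZ26}.

\emph{The sampler.} This is the main simplification. To sample an edge across a cut, one can draw edges incident to its smaller side until one crosses. In~\cite{LLZ26} the graph is kept decomposed into expanders so that few draws fail. We keep the graph decomposed into pieces with no expansion guarantee at all. After each draw from a side of volume $\lambda$, we split that piece along the current cut with probability $1/\lambda$. In expectation, the successful draws then pay for the edges that are cut, and the failed draws are paid for by edges whose piece halves in size.

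\section{Preliminaries}

\subsection{Edmonds' Search}\label{sec:search}

Let $M$ be a matching in $G=(V,E)$. Edmonds' search~\cite{Edm65} (see also~\cite[Chapter~9]{Tar83}) grows a rooted forest whose nodes are disjoint vertex sets. Each node is a \emph{blossom} or a single \emph{inner} vertex, and $A$ denotes the set of inner vertices. Vertices in no node are \emph{unreached}. Initially the nodes are the unmatched vertices, each a one-vertex blossom and a root.

A step \emph{examines} an ordered pair $(u,v)$ such that $uv\in E$, $u$ lies in a blossom, and $v\notin A$. Any such pair may be chosen. There are four cases.
\begin{itemize}
\item \emph{Grow:} $v$ is unreached. Then $v$ becomes an inner child of the blossom of $u$. The mate of $v$, also unreached, becomes a one-vertex blossom and the only child of $v$.
\item \emph{Shrink:} $u$ and $v$ lie in different blossoms of one tree. All nodes on the tree path between these blossoms merge into one blossom.
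\item \emph{Idle:} $u$ and $v$ lie in the same blossom. Nothing changes.
\item \emph{Augment:} $u$ and $v$ lie in different trees. The search ends.
\end{itemize}

\begin{theorem}[\cite{Edm65,GT85}]\label{thm:edmonds}
After an augment step, the graph formed by $M$ and the edges examined in non-idle steps contains an $M$-augmenting path. In any graph that has an $M$-augmenting path, one can be found in linear time.
\end{theorem}

\begin{observation}\label{obs:forest}
Until the search ends, the following hold.
\begin{enumerate}[label=(\roman*)]
\item Every blossom has odd size, and there are $|A|+n-2|M|$ blossoms.
\item For every pair $(u,v)$ examined so far, either $v\in A$ or $u$ and $v$ lie in the same blossom.
\item At most $n$ grow and shrink steps have occurred.
\end{enumerate}
\end{observation}

\begin{proof}
A grow step adds one inner vertex and one blossom. Tree paths alternate between the two kinds of node, so a shrink step merges $j\ge1$ inner vertices with $j+1$ blossoms. This gives (i). It also gives (iii), since at most $n/2$ inner vertices are ever created. An inner vertex has only two neighbors in the forest, so it is merged only together with its parent. This gives (ii).
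\end{proof}

Each vertex stores its node and its tree. To shrink, we find the path by climbing from both ends in turn, and relabel all merged nodes but the largest. The search thus takes $O(n\log n)$ time plus $O(1)$ per examined pair. This includes enlarging $M$ after an augment step, by applying Theorem~\ref{thm:edmonds} to a graph with $O(n)$ edges.

\subsection{Graph Notation}

We write $\nu$ for the size of a maximum matching of $G$, and assume $n\ge4$. An arc \emph{leaves} a vertex set $S$ if only its tail is in $S$, and \emph{enters} $S$ if only its head is. An arc or edge \emph{crosses} $S$ if it has exactly one endpoint in $S$. High probability means $1-n^{-c}$ for any chosen constant $c$. We use a word RAM with $O(\log n)$-bit words. The operations on our data structures may depend on their earlier answers.

\section{Finding Augmenting Paths by Sampling}

The algorithm works in phases, each of which halves a bound on the number of missing matching edges.

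\begin{lemma}\label{lem:phase}
There is an algorithm that, given a matching $M$ and an integer $1\le K\le n$, returns a matching $\widehat M$ in $O(n^2\log^4 n)$ expected time. If $\nu-|M|<K$, then $\nu-|\widehat M|<K/2$ with probability at least $1-1/n^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $M=\emptyset$ and let $K$ be the largest power of two not exceeding $n$, so that $\nu\le n/2<K$. Apply Lemma~\ref{lem:phase} with $K,K/2,\dots,1$ in turn. This takes $O(n^2\log^5 n)$ expected time and yields a maximum matching with probability at least $3/4$. If we abort at four times the bound on the expected time, we still succeed with probability at least $1/2$. Output the largest matching from $O(\log n)$ independent runs.
\end{proof}

\subsection{Algorithm Overview}

A phase runs Edmonds' search up to $K$ times. The pairs to examine are supplied by the following data structure.

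\begin{lemma}\label{lem:extract}
Given $q\ge2$, we can maintain a loopless directed multigraph $D$ on at most $q$ vertices, initially without arcs, and a vertex set $S$, initially empty, under at most $q$ of the following operations in $O(q\log^4 q)$ expected total time:
\begin{itemize}
\item Insert or delete an arc, or move a vertex into or out of $S$.
\item \Extract: either return an arc that leaves $S$ and delete it from $D$, or return $\bot$.
\end{itemize}
Let $P$ be any set of arcs, fixed in advance and not given to the data structure. Say that a call to \Extract{} is \emph{good} if, among the arcs of $P$ currently in $D$, more leave $S$ than enter $S$. The probability that all calls are good and some call returns $\bot$ is at most $1/q$.
\end{lemma}

The next two subsections derive Lemma~\ref{lem:phase} from Lemma~\ref{lem:extract}. The last two prove Lemma~\ref{lem:extract} and do not mention matchings.

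\subsection{The full algorithm}

The graph $D$ has two copies $v^L,v^R$ of each $v\in V$. Each edge $uv\in E$ gives the two arcs $(u^L,v^R)$ and $(v^L,u^R)$. Call a blossom \emph{small} if it has at most $n/K$ vertices and \emph{large} otherwise, so there are always fewer than $K$ large blossoms. Let $X$ be the union of the small blossoms. During a search we keep
\[ S=\{u^L:u\in X\}\cup\{v^R:v\in A\}. \]
An arc $(u^L,v^R)$ leaves $S$ exactly when $u\in X$ and $v\notin A$. In that case the search may examine $(u,v)$.

\paragraph{Algorithm.} Start the data structure of Lemma~\ref{lem:extract} with $q=11n^2$ and insert all arcs. Repeat the following $K$ times, and then return $M$.
\begin{enumerate}
\item Start a new search for the current matching $M$.
\item Call \Extract. If it returns $\bot$, end the phase and return $M$. If it returns $(u^L,v^R)$, examine $(u,v)$ and update $S$. Repeat this step until an augment step occurs.
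\item Enlarge $M$ by one edge, empty $S$, and reinsert the arcs extracted in this search.
\end{enumerate}

We check that $q$ operations suffice. Blossoms only grow during a search, so each vertex joins and leaves each of $A$ and $X$ at most once. This gives at most $4n$ vertex moves. No arc is extracted twice in a search, and for fixed $u$, every idle pair $(u,v)$ has $v$ in the last small blossom that contains $u$. So a search has at most $n^2/K$ idle steps. With Observation~\ref{obs:forest}(iii), and counting reinsertions, it uses at most
\[ 4n+2\,(n+n^2/K+1)\le 10n^2/K \]
operations. There are also at most $n^2$ initial insertions, for a total of at most $q$. The expected time of a phase is therefore $O(q\log^4 q+Kn\log n)=O(n^2\log^4 n)$.

\subsection{A maximum matching leaves the cut}

Fix a maximum matching $M^*$, and let $P$ be the set of $2\nu$ arcs that come from its edges.

\begin{lemma}\label{lem:count}
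Every call to \Extract{} made while $\nu-|M|\ge K/2$ is good.
\end{lemma}

\begin{proof}
Give the arc $(u^L,v^R)$ the \emph{sign} $\one[u\in X]-\one[v\in A]$. This is $+1$ if it leaves $S$, $-1$ if it enters $S$, and $0$ otherwise. Each of the $2\nu$ vertices covered by $M^*$ occurs once as a tail and once as a head in $P$, and the other vertices do not occur. So the signs in $P$ sum to at least
\[ |X|-(n-2\nu)-|A|. \]

We must discount the arcs of $P$ already extracted in this search. By Observation~\ref{obs:forest}(ii), such an arc has sign $+1$ only if its edge lies inside a small blossom $B$. Since $|B|$ is odd, the edges of $M^*$ inside $B$ give at most $|B|-1$ arcs. If there are $k$ small blossoms, the extracted arcs of $P$ thus have total sign at most $|X|-k$. Hence the arcs of $P$ still in $D$ have total sign at least
\[ k-|A|-n+2\nu. \]
Fewer than $K$ blossoms are large, so $k>|A|+n-2|M|-K$ by Observation~\ref{obs:forest}(i). The total sign therefore exceeds $2(\nu-|M|)-K\ge0$.
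\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
The running time was bounded above. If $\nu-|M|<K$ at the start, then $K$ augmentations are impossible, so some call returns $\bot$. If moreover $\nu-|\widehat M|\ge K/2$, then all calls were good by Lemma~\ref{lem:count}. By Lemma~\ref{lem:extract}, this has probability at most $1/q\le1/n^2$.
\end{proof}

\subsection{Double-or-nothing operations}

We reduce Lemma~\ref{lem:extract} to sampling from an undirected cut.

\begin{lemma}\label{lem:sample}
Given $r\ge2$, we can maintain a loopless undirected multigraph on at most $r$ vertices, initially without edges, and a vertex set $S$, initially empty, under at most $r$ of the following operations in $O(r\log^3 r)$ expected total time:
\begin{itemize}
\item Insert an edge whose weight is a power of two in $[r^{-3},1]$, delete an edge, or move a vertex into or out of $S$.
\item \Sample: return an edge crossing $S$, or report correctly that there is none. Conditioned on the entire past, each crossing edge is returned with probability proportional to its weight.
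\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Let $U$ be the power of two with $q^2\le U<2q^2$. Whenever an arc $e$ is inserted, set $x_e=1$. An arc with $x_e=U$ is \emph{retired}. All other arcs of $D$ are stored in the structure of Lemma~\ref{lem:sample}, as undirected edges of weight $1/x_e$. To perform \Extract, call \Sample{} repeatedly:
\begin{itemize}
\item If there is no crossing edge, return $\bot$.
\item If the sampled arc $e$ leaves $S$, delete it and return it.
\item If the sampled arc $e$ enters $S$, double $x_e$ and continue.
\end{itemize}
Each inserted arc is doubled at most $\log_2U$ times. So $r=\Theta(q\log q)$ sampler operations suffice, and the expected time is $O(q\log^4 q)$.

Let $\Psi$ be the sum of $x_e$ over the arcs of $P$ currently in $D$. Stop the process when an arc of $P$ retires, or just before a call that is not good, or after the last operation, whichever comes first. Consider a call to \Sample{} before the stop. Suppose that, among the arcs of $P$ in $D$, exactly $p^+$ leave $S$ and $p^-$ enter $S$. Then $p^+>p^-$, and all these arcs are in the sampler. In particular there is a crossing edge, so $\bot$ is not returned before the stop.

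Let $W$ be the total weight of the crossing edges. A crossing arc $e\in P$ is drawn with probability $1/(x_eW)$. It then changes $\Psi$ by $+x_e$ if it enters $S$ and by $-x_e$ if it leaves $S$. Other arcs do not affect $\Psi$. So, conditioned on the past,
\[ \E[\Delta\Psi]=\frac{p^--p^+}{W}<0. \]
An insertion into $D$ raises $\Psi$ by at most $1$, while deletions and vertex moves do not raise it. The number of steps is bounded and $\Psi$ starts at $0$, so $\E[\Psi]\le q$ at the stop.

If all calls are good and one returns $\bot$, the process must have stopped because an arc of $P$ retired. Then $\Psi\ge U\ge q^2$ at the stop, which has probability at most $1/q$ by Markov's inequality.
\end{proof}

\subsection{Efficient cut sampling}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $\ell=\lceil\log_2r\rceil$. For each of the $O(\ell)$ possible weights, the edges of that weight are stored in \emph{buckets} $0,\dots,\ell$. The edges of each bucket are partitioned into vertex-disjoint subgraphs called \emph{pieces}, so every vertex lies in $O(\ell^2)$ pieces. Empty pieces are discarded.

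To \emph{place} an edge, find the least $i$ such that buckets $0,\dots,i$ of its weight hold fewer than $2^i$ edges in total. Such an $i$ exists, since there are fewer than $r$ other edges. Empty these buckets, and \emph{build} a single piece in bucket $i$ from their edges and the new edge. An inserted edge is placed, and a deleted edge is just removed from its piece.

\medskip\noindent\emph{Sampling.}
Consider a piece $Q$ with $|Q|$ edges, each of weight $w_Q$. Its \emph{light side} is whichever of $S$ and its complement contains fewer of the $2|Q|$ edge ends, with ties going to $S$. Call the ends on that side \emph{light}, and let $\lambda_Q$ be their number. If $c_Q$ edges of $Q$ cross $S$ and $a_Q$ edges lie inside the light side, then
\[ \lambda_Q=c_Q+2a_Q \qquad\text{and}\qquad a_Q\le|Q|/2. \]
Let $Z=\sum_Qw_Q\lambda_Q$. \Sample{} reports that no edge crosses as soon as $Z=0$. While $Z>0$, it repeats the following \emph{trial}.
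\begin{enumerate}
\item Choose a piece $Q$ with probability $w_Q\lambda_Q/Z$. Choose one of its light ends uniformly, and let $e$ be the edge of that end.
\item Independently, with probability $1/\lambda_Q$, \emph{split} $Q$ as follows. \emph{Transfer} the $a_Q$ edges inside the light side to a new piece in the same bucket. \emph{Evict} the $c_Q$ crossing edges from $Q$, and then place each of them again.
\item If $e$ crosses $S$, the trial is a \emph{hit}, and \Sample{} returns $e$. Otherwise it is a \emph{miss}.
\end{enumerate}
The two pieces left by a split lie on opposite sides of $S$, so the pieces of a bucket remain vertex-disjoint.

A crossing edge has exactly one light end, so a trial draws it with probability equal to its weight divided by $Z$. The graph and $S$ do not change during a call. Hence, whichever trial is the hit, the returned edge has the required distribution. Also $Z>0$ whenever some edge crosses. It remains to bound the expected time, which also shows that every call ends with probability one.

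\medskip\noindent\emph{Counting transfers.}
Consider any prefix of the execution, and let $N$ be the number of placements in it. A piece built in bucket $i$ has at most $2^i$ edges. If $i\ge1$, then at least $2^{i-1}$ of them have just come up from lower buckets, by the minimality of $i$. An edge moves up at most $\ell$ times for each time it is placed. So the built pieces have total size at most $(2\ell+1)N$. After an edge takes part in a build, and until it takes part in another, its piece never grows. Each transfer of the edge at least halves the size of its piece, so there are at most $\ell$ in this period. Therefore
\begin{equation}\label{eq:transfers}
\#\text{transfers}\le\ell(2\ell+1)N, \qquad\text{where } N\le r+\#\text{evictions}.
\end{equation}

\medskip\noindent\emph{Counting trials.}
Condition on the past and on the piece $Q$ chosen in a trial. The trial is a hit with probability $c_Q/\lambda_Q$, and it evicts $c_Q/\lambda_Q$ edges in expectation. It is a miss with probability $2a_Q/\lambda_Q$, and it transfers $a_Q/\lambda_Q$ edges in expectation. Cut off the execution after $t$ trials, so that all counts are bounded. Summing over the trials gives
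\[ \E[\#\text{evictions}]=\E[\#\text{hits}] \qquad\text{and}\qquad \E[\#\text{misses}]=2\,\E[\#\text{transfers}]. \]
Every hit ends a call, so there are at most $r$ hits. By~\eqref{eq:transfers}, we get $\E[N]\le2r$ and $\E[\#\text{misses}]=O(r\ell^2)$. These bounds do not depend on $t$, so by monotone convergence they hold for the whole execution.

\medskip\noindent\emph{Running time.}
Each piece keeps its vertices in two balanced search trees, one for each side of $S$, with subtree sums of their degrees in the piece. Each of these vertices keeps its incident edges in the piece in a tree with subtree sizes. One more tree holds the numbers $w_Q\lambda_Q$ with subtree sums, and every vertex lists its pieces.

Step 1 then takes $O(\ell)$ time, as does adding an edge to a piece or removing one. The builds take $O(N\ell^2)$ time in total. Apart from its placements, a split only handles edges with a light end and takes $O(\lambda_Q\ell)$ time, which is $O(\ell)$ per trial in expectation. A vertex move takes $O(\ell)$ time in each of $O(\ell^2)$ pieces. The expected total is $O(r\ell^3)$.
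\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Integral Skew-Symmetric Flows}\label{app:flow}

This appendix proves Theorem~\ref{thm:flow} and is not needed for Theorem~\ref{thm:main}. We use Lemma~\ref{lem:extract} as it stands, and change only the search and the count in Lemma~\ref{lem:count}.

A directed multigraph $G$ is \emph{skew-symmetric} if it has a fixed-point-free involution $x\mapsto x'$ on its vertices and on its arcs that sends each arc $(u,v)$ to an arc $(v',u')$. We call $x'$ the \emph{mirror} of $x$. The mirror $W'$ of a walk $W$ from $u$ to $v$ is a walk from $v'$ to $u'$. With unit capacities and source $s$, an \emph{integral symmetric flow} is an arc set $f=f'$ in which every vertex other than $s$ and $s'$ has equal in-degree and out-degree. Its value $\val(f)$ is the net out-degree of $s$. Reversing the arcs of $f$ gives the residual graph $G_f$, which is again skew-symmetric.

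A walk is \emph{regular} if it uses each pair $\{e,e'\}$ at most once. Augmenting along a regular $s$--$s'$ path of $G_f$ and its mirror raises $\val(f)$ by $2$. We use one result of Goldberg and Karzanov~\cite{GK96}: if a skew-symmetric graph has a regular $s$--$s'$ path, then one can be found in linear time.

\paragraph{The search.}
The following search in $G_f$ is modeled on theirs. It grows a tree whose nodes are disjoint vertex sets, starting from the root $\{s\}$. Vertices in nodes are \emph{reached}. Each node is a \emph{singleton} $\{v\}$ with $v'$ unreached, or a \emph{fragment} $B=B'$. Each non-root node $B$ has a \emph{tree arc} $e_B$ from its parent into $B$. Let $Y$ be the union of the singletons. A step examines an arc $e=(u,v)$ such that $u$ is reached, $v\notin Y$, and neither $e$ nor $e'$ was examined before.
\begin{itemize}
\item If $u$ and $v$ lie in one fragment, the step is \emph{idle}.
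\item If $v'$ is unreached, then so is $v$. We \emph{grow} a child $\{v\}$ of the node of $u$, with tree arc $e$.
\item Otherwise, let $T$ be the top node of the tree path between the nodes of $u$ and $v'$. If $T=\{s\}$, this is an \emph{augment} step and the search ends. If not, we \emph{shrink} the nodes of the path and their mirrors into one fragment, with tree arc $e_T$.
\end{itemize}
Until the search ends, every examined pair $\{e,e'\}$ lies inside a fragment or contains a tree arc. The number of fragments plus $2|Y|$ rises by $2$ in each of at most $n/2$ grow steps, and falls in each shrink step. So there are $O(n)$ non-idle steps, and the tree can be maintained as in Section~\ref{sec:search}.

\begin{lemma}\label{lem:regular}
After an augment step, the arcs examined in non-idle steps and their mirrors contain a regular $s$--$s'$ path.
\end{lemma}

\begin{proof}
All walks below use only these arcs. We show inductively that each vertex of a fragment $B$ can be reached from the head of $e_B$ by a regular walk inside $B$. Distinct tree arcs and distinct fragments account for disjoint sets of pairs $\{e,e'\}$. So, under the induction hypothesis, following the tree gives a regular walk $W_x$ from $s$ to each reached vertex $x$.

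Consider a step of the third kind. Let $\{w\}$ be a singleton on the path from $T$ down to the node of $v'$, both included, and let $W$ be the part of $W_{v'}$ after $w$. The walks $W$ and $W_u$ have no tree arc or fragment in common. Hence $W_u\,e\,W'$ is a regular walk from $s$ to $w'$. If $T=\{s\}$, take $w=s$ and remove cycles to obtain the required path.

Otherwise, the part of this walk after $e_T$ lies inside the new fragment, as required for $w'$. Mirrors of singletons on the branch of $u$ are handled in the same way, with $e'=(v',u')$ in place of $e$. Every other vertex $x$ of the new fragment was already reached, and we use the part of $W_x$ after $e_T$.
\end{proof}

\paragraph{A phase.}
Given $K=O(n)$, we run up to $K$ searches as before, and end the phase if \Extract{} returns $\bot$. The graph $D$ has an arc $(u^L,v^R)$ for each arc $(u,v)$ of $G_f$, and we identify the two. A fragment is \emph{small} if it has at most $n/K$ vertices. With $X$ the union of the small fragments, we keep
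\[ S=\{u^L:u\in X\cup Y\}\cup\{v^R:v\in Y\}. \]
When \Extract{} returns $e$, we delete $e'$ as well and examine $e$. After an augment step, we apply~\cite{GK96} to the $O(n)$ arcs of Lemma~\ref{lem:regular} and augment $f$. We then empty $S$, reinsert the removed arcs, and replace the $O(n)$ arcs that were reversed. As before, a search uses $O(n+n^2/K)$ operations, so $q=\Theta(n^2)$ suffices.

Fix a maximum flow $f^*$. Let $P$ consist of the arcs of $f^*$ and the reverses of all other arcs of $G$. For every flow $f$, the arcs of $P$ in $G_f$ form an integral symmetric flow $P_f$ of value $F=\val(f^*)-\val(f)$.

\begin{lemma}\label{lem:flowcount}
Every call to \Extract{} made while $F\ge K$ is good.
\end{lemma}

\begin{proof}
The sign of an arc $(u,v)$ is now $\one[u\in X]+\one[u\in Y]-\one[v\in Y]$. For a fragment $B$, let $i_B$ and $o_B$ count the arcs of $P_f$ inside $B$ and leaving $B$, respectively. Since $s\in Y$ and $s'\notin Y$, the signs in $P_f$ sum to
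\[ F+\sum_{B\text{ small}}(i_B+o_B). \]
Arcs inside $B$ come in mirror pairs, so $i_B$ is even. The total out-degree $i_B+o_B$ of $B$ is also even, because $v$ and $v'$ have the same out-degree in $P_f$ for every $v\in B$. Thus $o_B$ is even. If $e_B\in P_f$, then $e_B'\in P_f$ leaves $B$, and so $o_B\ge2$.

A removed arc of sign $+1$ lies inside a small fragment, or is $e_B$ for a fragment $B$, or is $e_B'$ for a small fragment $B$. Among the arcs of $P_f$, a small fragment $B$ accounts for at most $i_B+2\cdot\one[e_B\in P_f]\le i_B+o_B$ of these. Each of the fewer than $K$ other fragments accounts for at most one. The arcs of $P$ still in $D$ therefore have total sign greater than $F-K\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
A phase takes $O(n^2\log^4 n)$ expected time. If $F<2K$ at its start, then $K$ augmentations are impossible, so some call returns $\bot$. By Lemmas~\ref{lem:extract} and~\ref{lem:flowcount}, the phase then ends with $F<K$, except with probability at most $1/n^2$. Start with $f=\emptyset$ and a power of two $K=O(n)$ that exceeds the out-degree of $s$, and run phases $K,K/2,\dots,1$. Abort and repeat as in the proof of Theorem~\ref{thm:main}.
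\end{proof}

\end{document}
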